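\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hmult}{hm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sT}{\mathcal T}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
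\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}

\title[Normality of lc centers in large characteristic]{Normality of log canonical centers in every dimension in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} We prove that on a log canonical pair of any dimension, unions of log canonical centers are weakly normal and minimal log canonical centers are normal, once the characteristic is large compared to the dimension, the Cartier index and a homological multiplicity. The last invariant is the usual multiplicity in the Cohen--Macaulay case. On smooth varieties and local complete intersections, with coefficients in a DCC set, the bound depends only on the dimension and on that set.
\end{quote}

\tableofcontents

\section{Introduction}

Restricting to a log canonical center is the usual way of lowering the dimension in birational geometry, and it requires some control over the singularities of the center. In characteristic $0$, theorems of Kawamata, Ambro and Fujino \cite{Kaw97,Amb03,Fuj14} show that every log canonical (lc) pair has the following properties.
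\begin{itemize}
\item[(W)] Every union of lc centers is weakly normal, and in particular seminormal.
\item[(I)] The scheme-theoretic intersection of two unions of lc centers is reduced, and it is a union of lc centers.
\item[(N)] Every minimal lc center is normal.
\end{itemize}
The proofs rest on resolution of singularities and on vanishing theorems. In characteristic $p>0$ the situation is as follows.
\begin{itemize}
\item \textbf{Threefolds.} For $p>5$, plt centers are normal \cite{HX15} and Cartier boundaries are $S_2$ \cite{ABP}. Arvidsson and Posva \cite{AP} proved (N) for $p>5$. For standard coefficients and large $p$, they also proved that the union of all lc centers is seminormal. There are counterexamples to normality for $p=2$ \cite{CT19} and to seminormality for $p=3$ \cite{AP}.
\item \textbf{$F$-pure pairs.} In every dimension, (W) holds for sharply $F$-pure pairs by Schwede's theory of centers of $F$-purity \cite{Schw10}. But lc pairs need not be $F$-pure, however large $p$ is.
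\item \textbf{Counterexamples in every characteristic.} Non-normal plt centers exist in dimensions growing with $p$ \cite{Ber19}. For every $p$, Koll\'ar constructed an lc fourfold pair with a Cartier lc center that is not weakly normal \cite{Kol23b}.
\end{itemize}

Koll\'ar's example ended the hope, discussed in \cite{Kol23b,AP}, that lc centers behave as in characteristic $0$ whenever $p$ is large compared to the dimension. We show that this does hold, in every dimension, if two more numerical invariants are taken into account. One is the Cartier index. The other is the \emph{homological multiplicity} $\hmult$ of the local rings (Definition~\ref{def:hm}), which for a Cohen--Macaulay ring is just the multiplicity.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{intro:main}
For all positive integers $n,N,\mu$ there is an integer $p_0$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional lc pair over an algebraically closed field of characteristic $p>p_0$. Assume that $N(K_X+\Delta)$ is Cartier and that $\hmult(\sO_{X,\xi})\le\mu$ for all $\xi\in X$. Then $(X,\Delta)$ satisfies \textup{(W)}, \textup{(I)} and \textup{(N)}.
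\end{thmintro}

So in any sequence of counterexamples of fixed dimension with $p\to\infty$, such as Koll\'ar's, the index or the homological multiplicity is unbounded. For smooth varieties and local complete intersections, only the dimension and the coefficients matter.

\begin{thmintro}[Theorem~\ref{thm:lci}]\label{intro:lci}
Let $n\geq 1$ and let $I\subset[0,1]$ satisfy the descending chain condition \textup{(DCC)}. There is an integer $p_0$ with the following property. Let $X$ be a smooth variety, or more generally a normal local complete intersection, of dimension $n$ over an algebraically closed field of characteristic $p>p_0$. Let $\Delta=\sum\lambda_jD_j$ with $\lambda_j\in I$ and $D_j$ effective Cartier. If $(X,\Delta)$ is lc, then it satisfies \textup{(W)}, \textup{(I)} and \textup{(N)}.
\end{thmintro}

This applies for instance to standard coefficients. To our knowledge, neither (W) nor (N) was known in arbitrary dimension without a Frobenius splitting hypothesis, even on smooth varieties. We also obtain the statement needed in moduli theory.

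\begin{thmintro}[Theorem~\ref{thm:demi}]\label{intro:demi}
In the situation of Theorem~\ref{intro:main}, every reduced $\bQ$-Cartier divisor $S\le\Delta$ is demi-normal. In particular this holds when $S$ is the special fiber of a locally stable family satisfying these bounds.
\end{thmintro}

These theorems do not follow from spreading out, because the singularities in question do not form a bounded family. For example $xy=f(z_1,\dots,z_{n-1})$ is lc of multiplicity at most two for every $f\neq0$, and $f$ may be arbitrarily complicated compared to $p$.

The proof has two parts. In the first (Sections~\ref{sec:frob} and~\ref{sec:fam}), we show in any characteristic that weak normality of lc centers passes from a suitable special fiber to the total space of a one-parameter family. The tool that replaces vanishing is Proposition~\ref{prop:key}. The Frobenius trace $\phi$ of an lc pair need not be surjective, but given a log resolution there is a nonzero ideal $\fb$ with $\fb\subset\phi(\fb^q)$. We apply this on the special fiber and iterate $\mathfrak a\mapsto\phi(\mathfrak a^q)$ on the total space. The iteration is modelled on Siu's proof of the invariance of plurigenera \cite{Siu98}. Its ingredients are the discrepancy estimate of Hara--Watanabe \cite{HW02} and Schwede's $F$-adjunction \cite{Schw09}.

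In the second part (Sections~\ref{sec:lim} and~\ref{sec:deg}), we construct such families. A sequence of counterexamples with $p\to\infty$ has a limit in characteristic $0$, as in \cite{dFM09,Kol08,Scho10}, and we show that this limit is a formal semi-log canonical (slc) germ. We degenerate it to an slc cone, in the spirit of \cite{LX20}, using the slc models of Odaka--Xu \cite{OX12}. Almost all of the original singularities then degenerate to reductions of this single cone, and the first part gives a contradiction. Resolution of singularities, the MMP and Kodaira-type vanishing are used only in characteristic $0$.

Our bounds are not effective, and our results do not contain the threefold theorems of \cite{AP}. We leave the following open.

\begin{question}\
\begin{enumerate}
\item If $X$ is of klt type, can $p_0$ be chosen to depend only on $n$?
\item Does Theorem~\ref{intro:main} hold in mixed characteristic?
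\end{enumerate}
\end{question}

\section{Preliminaries}

\subsection{Conventions and notations}
Schemes of characteristic $p$ are essentially of finite type over an algebraically closed field $k$, unless they are explicitly completed or henselized. The words \emph{smooth} and \emph{\'etale} allow localizations.

A \emph{pair} $(X,\Delta)$ consists of a normal integral scheme and an effective $\mathbb R$-divisor such that $K_X+\Delta$ is $\mathbb R$-Cartier. It is \emph{lc} if every prime divisor $E$ on a normal birational model has log discrepancy $\ge0$. If the log discrepancy is $0$, then $E$ is an \emph{lc place} and its center is an \emph{lc center}. We do not require $E$ to be exceptional. These notions are \'etale local. Unions of lc centers are finite and carry the reduced structure.

Let $N$ be a positive integer invertible in the base field. An \emph{$N$-form} $\Omega$ on a reduced scheme is a rational section of the $N$-th power of the sheaf of top differentials which is nonzero at every generic point. On complete local rings we use continuous differentials, and we ignore signs throughout. On a normal model we set
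$$\Delta(\Omega)=-\tfrac1N\Div\Omega,\qquad a(E,\Omega)=1+\tfrac1N\ord_E\Omega .$$
If $N(K_X+\Delta)$ is Cartier, then locally $\Delta=\Delta(\Omega)$ for some $\Omega$, and $a(E,\Omega)$ is the log discrepancy. We call $\Omega$ \emph{effective} if $\Delta(\Omega)\ge0$, and \emph{lc} if $a(E,\Omega)\geq 0$ for all $E$. On a demi-normal scheme, $\Omega$ is \emph{slc} if it generates $\omega^{[N]}(N\Delta)$ for an slc pair. If $a(E,\Omega)=0$, then $\Omega$ has a residue $\Res_E\Omega$, which is an $N$-form on $E$.

Let $S$ be reduced. An \emph{lc resolution} of $(S,\Omega)$ is a projective birational morphism $S'\to S$ with $S'$ regular, such that on $S'$ the divisor $\Delta(\Omega)$ has snc support and coefficients $\le1$. Its \emph{lc strata} are the components of $S'$ and the strata of the coefficient one part. Their images are the \emph{centers} of $(S,\Omega)$.

\subsection{Weak normality}
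A reduced scheme $Z$ is \textbf{weakly normal} if every finite birational universal homeomorphism from a reduced scheme onto $Z$ is an isomorphism. This property is local and descends along smooth surjections. In characteristic $0$ it is the same as seminormality. A weakly normal, geometrically unibranch scheme is normal.

By \cite{Man80}, $Z$ is weakly normal if and only if $\sO_Z$ is the equalizer of $\sO_{Z^\nu}\rightrightarrows\sO_{(Z^\nu\times_ZZ^\nu)_{\rm red}}$. By generic freeness, weak normality therefore spreads out from characteristic $0$.

\begin{lemma}\label{lem:depth}
Let $(Z,z)$ be a weakly normal local scheme of dimension $\ge2$ whose punctured strict henselization is connected. Then $\sO_Z$ has depth $\ge2$.
\end{lemma}
\begin{proof}
By connectedness $Z$ has no one-dimensional component, so $B=H^0(Z\setminus\{z\},\sO)$ is finite over $\sO_Z$. The ring $B\otimes\sO_Z^{\rm sh}$ has no nontrivial idempotents, so it is local. Thus $\Spec B\to Z$ is a birational universal homeomorphism, and $B=\sO_Z$.
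\end{proof}

\begin{lemma}\label{lem:red}
If $Z_1,Z_2$ are reduced closed subschemes and $Z_1\cup Z_2$ is weakly normal, then $Z_1\cap Z_2$ is reduced.
\end{lemma}
\begin{proof}
The inclusion
$$\sO_{Z_1\cup Z_2}=\sO_{Z_1}\times_{\sO_{Z_1\cap Z_2}}\sO_{Z_2}\subset \sO_{Z_1}\times_{\sO_{(Z_1\cap Z_2)_{\rm red}}}\sO_{Z_2}$$
defines a finite birational universal homeomorphism, so it is an equality.
\end{proof}

\subsection{Homological multiplicity}
Let $\sO$ be a normal local ring of dimension $n$, and let $M^j$ be the Matlis dual of $H^j_\fm(\sO)$. As $\sO$ is $S_2$, we have $\dim M^j\le j-2$ for $j<n$. The following invariant, a variant of Vasconcelos' homological degree \cite{Vas98}, is therefore finite.

\begin{definition}\label{def:hm}
The \textbf{homological multiplicity} of $\sO$ is
$$\hmult(\sO)=\min_x\Big(\sum_{j=0}^n\operatorname{length}H_j(x;\sO)+\sum_{j=2}^{n-1}\operatorname{length}M^j/(x_1,\dots,x_{j-2})M^j\Big),$$
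where $x=(x_1,\dots,x_n)$ runs through the systems of parameters and $H_j$ is Koszul homology.
\end{definition}

If $\sO$ is Cohen--Macaulay, only $H_0(x;\sO)$ contributes. Since the residue field is infinite, $\hmult(\sO)$ is then the multiplicity. In general, $\hmult$ does not increase under local \'etale extensions.

\subsection{Results in characteristic $0$}
We use log resolutions of complete local rings of characteristic $0$, and the following theorems on varieties over a field $\bK$ of characteristic $0$.

\begin{itemize}
\item[(A)] Every union of slc strata of an slc pair is seminormal. The strata are the irreducible components and the lc centers. See \cite{Amb03,Fuj14} and \cite[5.14]{Kol13}.
\item[(B)] If $(X,D+\Delta)$ is slc and $D$ is an effective Cartier divisor, then $D$ is demi-normal and $(D,\operatorname{Diff}_D\Delta)$ is slc. See \cite[4.9, 7.21]{Kol13} and \cite[2.3]{Kol23a}.
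\item[(C)] Let $X$ be demi-normal. Let $\Delta$ be a $\bQ$-divisor with coefficients in $[0,1]$ and no component in $\operatorname{Sing}X$, such that $K_X+\Delta$ is $\bQ$-Cartier. Then $(X,\Delta)$ has an slc model \cite{OX12}. This is a projective birational $f\colon X'\to X$, an isomorphism at the generic points of both conductors, such that $(X',\Delta')$ is slc and $K_{X'}+\Delta'$ is $f$-ample. Here $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. The $f$-exceptional divisors have negative log discrepancy for $(X,\Delta)$, and they appear on every log resolution of the normalization.
\item[(D)] The ring $\bK[[x_1,\dots,x_n]]$ is a filtered colimit of smooth $\bK[x_1,\dots,x_n]$-algebras \cite{Pop86}.
\end{itemize}

\begin{lemma}\label{lem:slc}
Let $X$ be reduced, equidimensional and $S_2$, either essentially of finite type over $\bK$ or finite over $\bK[[x]]$. Let $\Omega$ be an $N$-form that is lc on $X^\nu$. Assume that $\eta^N/\Omega$ is regular for every germ $\eta$ of $\omega_X$ at a point of codimension one. Then $X$ is demi-normal and $\Omega$ is slc.
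\end{lemma}
\begin{proof}
Pass to the strict henselization $\sO$ at a point of codimension one. Let $\mathfrak r$ be the Jacobson radical of $\sO^\nu$. As $\Omega$ has poles of order at most $N$, we have $\omega_\sO\subset\mathfrak r^{-1}\omega_{\sO^\nu}$, and dualizing gives $\mathfrak r\subset\sO$. So $\sO$ is an ordinary $b$-fold point. Its dualizing module consists of the forms with at most simple poles whose residues add up to zero.

If $b=1$ there is nothing more to prove. If $b\ge2$, then $\Omega$ has a pole of order exactly $N$ on each branch. The function $\eta^N/\Omega$ takes the same value on all branches, so either all residues of $\eta$ vanish or none does. This forces $b=2$, and $\Omega$ generates $\omega_\sO^N$.
\end{proof}

\section{Log canonical centers near a boundary divisor}\label{sec:frob}

\subsection{The Frobenius trace of a form}
Let $\Omega$ be an $N$-form on a function field over $k$, and let $q=p^e>1$ satisfy $N\mid q-1$. With $\mathsf C$ the Cartier operator and $\eta$ any nonzero top form, set
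$$\phi(f)=\mathsf C^e\big(f\,\Omega^{(1-q)/N}\eta^q\big)/\eta .$$
This additive map is independent of $\eta$ and satisfies $\phi(s^qf)=s\phi(f)$. Let $E=\{z_1=0\}$ be a prime divisor on a normal model. Taking $\eta=\frac{dz_1}{z_1}\wedge dz_2\wedge\cdots$ in local coordinates gives
\begin{equation}\label{eq:ord}
\ord_E\phi(f)\ \ge\ \frac{\ord_Ef-(q-1)\,a(E,\Omega)}{q}.
\end{equation}
In particular, on a normal model,
\begin{equation}\label{eq:reg}
\Div f\ge-(q-1)\Delta(\Omega)\quad\Longrightarrow\quad\phi(f)\text{ is regular}.
\end{equation}
The Cartier operator commutes with residues. So if $a(E,\Omega)=0$, then $\phi$ induces on $k(E)$ the map attached to $\Res_E\Omega$.

Below, $\fb^q$ denotes the ordinary power of an ideal.

\begin{lemma}\label{lem:twist}
Let $S$ be integral and affine, and assume that $(S,\Omega)$ has an lc resolution. Let $g\in\sO(S)$ vanish identically on no center. Then for every sufficiently large $q$ there is a nonzero ideal $\fb\subset\sO(S)$ with $\fb\subset\phi(g\fb^q)$.
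\end{lemma}
\begin{proof}
On the resolution $S'$, write $\Delta(\Omega)=B^+-B^-$ as a difference of effective divisors without common components. By \eqref{eq:reg} we have a map
$$\psi=\phi(g\,\cdot)\colon F^e_*\sO_{S'}(-(q-1)B^-)\longrightarrow\sO_{S'}.$$
We claim that $\psi$ is surjective for $q\gg0$. At $s\in S'$ choose regular parameters with $B^+=\sum b_j\Div z_j$. Then $\psi$ is a generator of $\operatorname{Hom}(F^e_*\sO,\sO)$ premultiplied by $g\prod z_j^{(q-1)b_j}$. So $\psi$ is surjective at $s$ if this element is not in $\fm_s^{[q]}$.

Let $W$ be the smallest lc stratum through $s$. Each $b_j$ is either $1$ or at most $1-1/N$, so it is enough that $\ord_s(g|_W)\le(q-1)/N$. As $g$ is nonzero on every lc stratum, these orders are bounded independently of $s$. This proves the claim.

Fix such a $q$ and let $\mathcal L$ be sufficiently ample on $S'$. Then both maps
$$H^0\big(\mathcal L^q(-(q-1)B^-)\big)\xrightarrow{\ \psi\ }H^0(\mathcal L),\qquad \operatorname{Sym}^qH^0(\mathcal L)\to H^0(\mathcal L^q)$$
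are surjective. Embed $\mathcal L$ into the function field so that the finite module $\fb=H^0(\mathcal L)$ lies in $\sO(S)$. This ideal has the required property.
\end{proof}

\subsection{Iterating the trace}
No resolution of the ambient scheme is needed in the next statement.

\begin{proposition}\label{prop:key}
Let $T=\Spec\sO$ be a normal local scheme and $\Omega$ an effective $N$-form. Let $S$ be a component of $\Delta(\Omega)$ with coefficient one, and assume that $(S,\Res_S\Omega)$ has an lc resolution.
\begin{enumerate}
\item The form $\Omega$ is lc.
\item Let $Z_1,\dots,Z_r$ be lc centers. Let $\sigma\in\sO$ vanish identically on no $Z_j$, with $\Supp\Div\sigma\subset\Supp\Delta(\Omega)$. Let $g\in\sO$ vanish identically on no center of $S$. Then $\sigma g$ does not vanish identically on the set $Z_1\cap\dots\cap Z_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given prime divisors $E_1,\dots,E_r$ over $T$, define ideals
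$$G^s=\sum_{\substack{s_1+\dots+s_r=s\\ s_j\ge0}}\{f\in\sO\mid\ord_{E_j}f\ge s_j\text{ for all }j\}.$$
They decrease with $s$, and $G^sG^{s'}\subset G^{s+s'}$.

They also tend to zero $\fm$-adically. To see this, it is enough to treat the ideals $\mathfrak a_s=\{\ord_E\ge s\}$ for one divisor $E$. The completion $\widehat\sO$ is a normal domain, and $E$ pulls back to a nonempty divisor on a normal birational model of it. So $\bigcap_s\mathfrak a_s\widehat\sO=0$, and Chevalley's lemma applies.

Suppose that for some $g$ as in (2) and all large $q$ we have
\begin{equation}\label{eq:gain}
\phi\big(g\,(G^s)^q\big)\subset G^{s+1}\qquad\text{for all }s\ge0 .
\end{equation}
Take $\fb\subset\sO_S$ as in Lemma~\ref{lem:twist}, for the map $\phi_S$ induced by $\phi$. If $\fb\subset G^s\sO_S$, then $\fb\subset\phi_S(g\fb^q)\subset G^{s+1}\sO_S$. Starting from $G^0=\sO$ we get $\fb\subset\bigcap_sG^s\sO_S=0$, which is absurd. It remains to derive \eqref{eq:gain} from the failure of (1) or (2).

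If (1) fails, take $r=1$, $g=1$ and $E_1$ with $a(E_1,\Omega)<0$. Then \eqref{eq:gain} follows from \eqref{eq:ord} and \eqref{eq:reg}.

If (2) fails, let $E_j$ be an lc place with center $Z_j$, so that $G^1=\sum I_{Z_j}$. Replacing $\sigma$ and $g$ by powers, we have $\sigma g\in G^1$. For large $q$ we have $\Div\sigma\le(q-1)\Delta(\Omega)$, so $\psi=\phi(\sigma^{-1}\cdot)$ maps $\sO$ to $\sO$. Since $\ord_{E_j}\sigma=0$, we also have $\ord_{E_j}\psi(f)\ge\lceil\ord_{E_j}(f)/q\rceil$. Hence $\psi(G^{qs+1})\subset G^{s+1}$, and
$$\phi\big(g(G^s)^q\big)=\psi\big(\sigma g(G^s)^q\big)\subset G^{s+1}.\qedhere$$
\end{proof}

\section{Weak normality in one-parameter families}\label{sec:fam}

The next definition records what we need from the reduction of an slc variety of characteristic $0$.

\begin{definition}\label{def:good}
Let $\Omega_0$ be an $N$-form on a reduced scheme $X_0$. We call $(X_0,\Omega_0)$ \textbf{good} if it has an lc resolution $X_0'$ with the following properties.
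\begin{itemize}
\item[(a)] Every union of centers is weakly normal.
\item[(b)] For the generic point $\eta$ of any center, $\sO_{X_0,\eta}$ contains a purely transcendental extension $\kappa$ of $k$ such that $k(\eta)/\kappa$ is finite separable. Moreover, after base change to $\sO_{X_0,\eta}$, the scheme $X_0'$ and all strata of $\Supp\Delta(\Omega_0)$ on it are smooth over $\kappa$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:family}
Let $T$ be a normal local scheme, and let $t\neq0$ be an element of its maximal ideal such that $X_0=V(t)$ is reduced. Let $\Omega$ be an effective $N$-form such that every component of $X_0$ has coefficient one in $\Delta(\Omega)$. Assume that $(X_0,\Res\Omega)$ is good. Then $\Omega$ is lc, and every union $Z$ of lc centers, none of them contained in $X_0$, is weakly normal.
\end{theorem}
\begin{proof}
The form is lc by Proposition~\ref{prop:key}(1). Let $Z_0=Z\cap X_0$, with its scheme structure.

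\smallskip
\emph{Step 1: the components of $Z_0$ are centers of $X_0$.}
Localize at a generic point $\eta$ of $Z_0$, and let $S$ be a component of $X_0$. If $\{\eta\}$ is not a center of $S$, then no center of $S$ lies in $Z$. By prime avoidance, some $g\in I_Z$ vanishes identically on none of them. This contradicts Proposition~\ref{prop:key}(2), applied to one component of $Z$ with $\sigma=1$.

\smallskip
\emph{Step 2: at every $\eta\in Z_0$, the punctured strict henselization of $Z$ is connected.}
Otherwise, on a local \'etale neighbourhood of $\eta$, two components of $Z$ meet only in the closed point. They are lc centers. This contradicts Proposition~\ref{prop:key}(2) with $\sigma=t$ and $g=1$.

\smallskip
\emph{Step 3: $Z_0$ is generically reduced.}
Localize at a generic point of $Z_0$. By Step 1 we have a field $\kappa$ as in Definition~\ref{def:good}(b). Lifting a transcendence basis makes $T$ and $Z$ flat over the DVR $V=\kappa[t]_{(t)}$. After an \'etale base change on $V$ and a localization, we may assume that $\sO_Z$ is finite free over $V$ with the same residue field. Its rank $\rho$ is the length of $\sO_{Z_0}$, and we must show that $\rho=1$.

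Let $L'$ be a finite extension of $L=\operatorname{Frac}V$, and let $V'$ be a DVR of $L'$ dominating $V$, with uniformizer $t'$. Let $T'$ be the localization of $T\times_VV'$ at the unique point over the two closed points. It contains $Z\times_VV'$ as a closed subscheme. Its closed fiber is reduced, because $X_0$ is reduced and generically smooth over the residue field of $V$. If $L'/L$ is separable, the generic fiber is normal, so $T'$ is normal. In general $T'$ is reduced and purely inseparable over such a scheme, so its normalization $T''$ is local.

Write $\Omega=\vartheta\wedge\alpha^N$, where $\vartheta$ is a relative form and $\alpha$ generates $\omega_V(\Div t)$. Put $\Omega'=\vartheta\wedge\alpha'^N$, where $\alpha'$ generates $\omega_{V'}(\Div t')$. Since $T$ is smooth over $V$ at the generic points of $X_0$, the components of the closed fiber of $T''$ have coefficient one in $\Delta(\Omega')$. By (b), the base change of $X_0'$ gives lc resolutions of them.

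Let $E$ be a prime divisor over $T$ whose valuation is trivial on $L$, with valuation ring $\sO_E$ and uniformizer $z$. The ring $\sO_E\otimes_LL'$ is reduced and Gorenstein, and its relative dualizing module is obtained by base change. Let $\mathfrak c$ be its conductor. For every divisor $E'$ over $E$ on the normalization, we get
\begin{equation}\label{eq:bc}
1-a(E',\Omega')=\ord_{E'}\mathfrak c+\big(1-a(E,\Omega)\big)\ord_{E'}z .
\end{equation}
Applied to the divisors on $T$, this shows that $\Omega'$ is effective on $T''$. So $\Omega'$ is lc by Proposition~\ref{prop:key}(1).

Now let $E$ be an lc place whose center is a component $Z^j$ of $Z$. Every $E'$ over $E$ is centered in $Z\times_VV'$, so it has a center on $T''$ and $a(E',\Omega')\ge0$. By \eqref{eq:bc} we must have $\ord_{E'}\mathfrak c=0$, $\ord_{E'}z=1$ and $a(E',\Omega')=0$. Thus $k(E)\otimes_LL'$ is reduced for all $L'$, and so $k(Z^j)/L$ is separable.

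Finally, take $L'/L$ Galois and containing all the fields $k(Z^j)$. Then $T'$ is normal, and $Z\times_VV'$ is a union of $\rho$ distinct sections. Each of them is the center of some $E'$, so it is an lc center. Any two of them meet only in the closed point. Proposition~\ref{prop:key}(2) with $\sigma=t'$ and $g=1$ gives $\rho=1$.

\smallskip
\emph{Step 4: conclusion.}
This step is a variant of Hironaka's lemma; compare also the lifting of weak normality from Cartier divisors in \cite{Mur22}. Let $Z^w\to Z$ be the weak normalization, and let $Z_0^w\subset Z^w$ be defined by $t$. By Step 3, $Z$ is regular at the generic points of $Z_0$. At these points $Z^w=Z$ and $Z^w_0$ is reduced. At all other points of $Z_0^w$, the scheme $Z^w$ has depth $\ge2$ by Step 2 and Lemma~\ref{lem:depth}.

Hence $Z_0^w$ is reduced, and $Z_0^w\to(Z_0)_{\rm red}$ is a finite birational universal homeomorphism. By Step 1 and Definition~\ref{def:good}(a), it is an isomorphism. So $\sO_Z\to\sO_{Z^w}$ is surjective modulo $t$, and $Z^w=Z$ by Nakayama's lemma.
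\end{proof}

\section{Limits in characteristic $0$}\label{sec:lim}

Fix a non-principal ultrafilter on $\mathbb N$. The words \emph{almost all} refer to it.

\begin{notation}\label{not:seq}
Let $\sO_i$ be normal local rings of dimension $n\ge2$ over fields $k_i$ of characteristic $p_i\to\infty$, with $\hmult(\sO_i)\le\mu$. Assume that $\sO_i$ contains a field $\kappa_i\supset k_i$ mapping onto its residue field. Choose parameters $x=(x_1,\dots,x_n)$ computing $\hmult(\sO_i)$, and set
$$P_i=\kappa_i[[x]]\subset R_i=\widehat{\sO}_i.$$
The minimal free resolution $C_{i,\bullet}$ of $R_i$ over $P_i$ has total rank at most $\mu$. We may assume that its ranks, and the generic rank $r$ of $R_i$, do not depend on $i$, and that $p_i>\mu\ge r$.

Let $\bK$, $P_\natural$ and $R_\natural$ be the ultraproducts of the $\kappa_i$, $P_i$ and $R_i$. The field $\bK$ has characteristic $0$. Taking coefficients gives a surjection $P_\natural\to P=\bK[[x]]$. We put
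$$R=R_\natural\otimes_{P_\natural}P,\qquad X=\Spec R,$$
and write $f=\lim f_i$ for the image of a sequence $(f_i)$. The ring $R$ is local and finite over $P$, and $R/(x)^m$ is the ultraproduct of the $\sO_i/(x)^m$ for every $m$. Every element of $R$ is a limit of elements of the $\sO_i$.
\end{notation}

An object of finite type over $\bK$ is defined over a finitely generated subring, and that subring maps to $\kappa_i$ for almost all $i$. This defines the \emph{reductions} of the object. Any property that spreads out holds for almost all reductions, and so does irreducibility \cite{vdDS84}.

\subsection{The limit ring}
The next lemma is where we use the full definition of $\hmult$.

\begin{lemma}\label{lem:flat}\
\begin{enumerate}
\item The $P$-module $R$ is reflexive. If $\fp\subset P$ is a prime of height $\le1$, then $R_\natural$ is free over $P_\natural$ at the preimage of $\fp$.
\item If $f=\lim f_i$ is a system of parameters of $R$, then the multiplicities $e(f;R)$ and $e(f_i;R_i)$ agree for almost all $i$.
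\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(C_\bullet,\partial)$ be the limit of the complexes $C_{i,\bullet}$, so that $H_0(C_\bullet)=R$. By local duality, $E^l_i=\Ext^l_{P_i}(R_i,P_i)$ vanishes for $l\ge n-1$. For $1\le l\le n-2$ it is generated by $\mu$ elements over $\kappa_i[[x_1,\dots,x_{n-l-2}]]$. For each of the remaining $l+2$ variables, it is therefore killed by a monic polynomial of degree $\mu$ in that variable over this subring. The limits of these polynomials lie together in no prime of height $<l+2$.

Let $\fp\subset P$ have height $c$, and let $l\ge\max(c-1,1)$. By the above, there is $a=\lim a_i\notin\fp$ such that $a_i$ lies in the product of the annihilators of the $E_i^{l'}$ with $l'\ge l$. The spectral sequence $\Tor_s(E_i^{l+s},-)\Rightarrow\Ext^l(R_i,-)$ shows that $a_i$ kills $\Ext^l(R_i,\operatorname{im}\partial_l)$. So there are maps $s$ and $s'$ on $C_{i,\bullet}$ with
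$$\partial_ls\partial_l=a_i\partial_l,\qquad a_i\cdot\mathrm{id}=s\partial_l+\partial_{l+1}s'.$$
These identities pass to $P_\natural$ and to $P$. They show that at $\fp$ the complex is exact in degree $l$ and $\operatorname{coker}\partial_l$ is free. For $l=1$ this gives the statement about $R_\natural$.

It follows that $C_{\bullet,\fp}$ is quasi-isomorphic to a free complex of length at most $\max(c-2,0)$, for every $\fp$. By the Peskine--Szpiro acyclicity lemma, $C_\bullet$ is a resolution of $R$, and
\begin{equation}\label{eq:pd}
\operatorname{pd}R_\fp\le\max(\operatorname{ht}\fp-2,0).
\end{equation}
So $R$ is reflexive, and $R=R_\natural\otimes^{\mathbf L}_{P_\natural}P$.

(2) By Nakayama's lemma, a fixed power $(x)^m$ lies in $(f_i)$ for almost all $i$. So it kills the modules $H_j(f;R_\natural)$. The functor $\otimes^{\mathbf L}_{P_\natural}P$ does not change such modules, because $x$ is a regular sequence in both rings with quotient $\bK$. Thus $H_j(f;R)$ is the ultraproduct of the $H_j(f_i;R_i)$. Now take Euler characteristics.
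\end{proof}

\subsection{The limit form}
Since $r<p_i$, the form $dx=dx_1\wedge\dots\wedge dx_n$ is nonzero on $\sO_i$. We suppress a fixed top form of $\kappa_i/k_i$ and write $N$-forms as $\Omega_i=(dx)^N/J_i$, with $N$ independent of $i$. If $\Omega_i$ is effective, then $\eta^N/\Omega_i$ is regular for every $\eta\in\omega_{R_i}$. By normality this gives
\begin{equation}\label{eq:J}
J_i\in\sO_i,\qquad J_i\,\omega_{R_i}\subset R_i\,dx .
\end{equation}
Set $J=\lim J_i$. Its characteristic polynomial $\sum_{j=0}^r c_jZ^{r-j}$ over $P$ is the limit of those of the $J_i$, and $c_r=\pm\Nm J$.

Let $u$ be a divisorial valuation of $\bK(x)$ centered at the origin, with log discrepancy $A(u)$. Its reductions $u_i$ have the same log discrepancy. For $f=\lim f_i\in P$, truncating power series shows that
\begin{equation}\label{eq:val}
u_i(f_i)=u(f)\text{ for almost all $i$ if }f\ne0,\qquad u_i(f_i)\to\infty\text{ if }f=0 .
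\end{equation}
The extensions $v$ of $u_i$ to $\operatorname{Frac}R_i$ are multiples of divisorial valuations centered at the closed point of $\Spec\sO_i$. They are tame over $u_i$ because $r<p_i$. By the Hurwitz formula, the log discrepancy of $v$, scaled like $v$, is
\begin{equation}\label{eq:hur}
A(u)-v(J_i)/N .
\end{equation}

\begin{lemma}\label{lem:form}
Assume that the $\Omega_i$ are effective. If they are lc, then $\Nm J\neq0$. Whenever $\Nm J\ne0$, the following hold.
\begin{enumerate}
\item The ring $R$ is reduced, so $\Omega=(dx)^N/J$ is an $N$-form on $X$. If it is lc on $X^\nu$, then $X$ is demi-normal and $\Omega$ is slc.
\item For every $n$-tuple $f=\lim f_i$, we have $(df)^N/\Omega=\lim\,(df_i)^N/\Omega_i$ in $R$.
\item If a divisor centered at the closed point of $X$ has log discrepancy $<0$ \textup{(}resp.\ $\le0$\textup{)} for $\Omega$, then such a divisor exists for almost all $\Omega_i$.
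\item If the $\Omega_i$ are lc, then $\Omega$ is slc.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Omega_i$ is lc, then \eqref{eq:hur} for the order of vanishing at the origin shows that $\Nm J_i$ has order at most $rnN$. So $\Nm J\ne0$.

(1) Let $\fp\subset P$ have height $\le1$, and choose a basis $(e_a)$ of $R_\natural$ at $\fp$. If $(e_a^*)$ is the dual basis for the trace form, the $e_a^*dx$ generate the dualizing module. By \eqref{eq:J} the elements $Je_a^*$ are regular at $\fp$, so the discriminant of $(e_a)$ divides $\Nm J$. It is therefore nonzero in $P_\fp$. Thus $R$ is generically \'etale over $P$, and it is reduced because it is torsion-free. The products $Je^*_{a_1}\cdots e^*_{a_N}$ are regular at $\fp$, and this passes to the limit. So Lemma~\ref{lem:slc} applies.

(2) By \eqref{eq:J}, the derivation $J_i\,\partial/\partial x_j$ preserves $R_i$. Its limit $\theta_j$ is a derivation of $R$ extending $J\,\partial/\partial x_j$. The identity $J^{nN}(df)^N/\Omega=J\det(\theta_jf_l)^N$ holds for each $i$ and on $R$, and $J$ is a nonzerodivisor.

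(3) Up to scaling, such a divisor extends a valuation $u$ as above, and \eqref{eq:hur} holds on $X$ too. By the Newton polygon, the largest value of $v(J)$ among the extensions $v$ of $u$ is
$$\max_{j<r}\frac{u(c_r)-u(c_j)}{r-j}.$$
By \eqref{eq:val}, this number is the same for almost all $(u_i,J_i)$.

(4) If $\Omega$ is not lc on $X^\nu$, then a log resolution provides a divisor of negative log discrepancy centered at the closed point. Now apply (3) and (1).
\end{proof}

\section{Degeneration to a cone}\label{sec:deg}

In this section the $\Omega_i$ are effective, $\Nm J\ne0$, and the limit $\Omega$ is slc. We do not assume that the $\Omega_i$ are lc.

\begin{notation}\label{not:plus}
Choose $0\ne\delta_0\in(x)P$ such that, where $\delta_0\neq0$, the ring $R$ is \'etale over $P$ and $J$ is invertible. Let $Y\to X^\nu$ be a projective log resolution of the ideal $\delta_0\cdot(x)$ which is an isomorphism where $\delta_0\ne0$. Let
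$$c=\min_E\ a(E,\Omega)/\ord_E(x)\ \in\bQ_{\geq 0},$$
where $E$ runs through the components of the closed fiber of $Y$.

Let $h\in\bK[x]$ be a product of $M>c$ general linear forms, with reductions $h_i$, and put $\delta=\delta_0h$. By Bertini's theorem, $\Sigma=\Supp\Div\delta$ is snc on $Y$. Replacing all forms by a fixed power, we may assume that $Nc/M$ is an integer. We set
$$\Omega^+=\Omega/h^{Nc/M}=(dx)^N/J^+,\qquad\Omega_i^+=\Omega_i/h_i^{Nc/M}.$$
Then $\Omega^+$ is slc, and it has an lc place over the closed point.
\end{notation}

\subsection{The degeneration in characteristic $0$}

\begin{proposition}\label{prop:cone}
There is a multiplicative filtration $R=\sF^0\supset\sF^1=\fm\supset\cdots$ by ideals, defining the $\fm$-adic topology, with the following properties.
\begin{enumerate}
\item The $\bK$-algebra $A=\gr R$ is finitely generated. The scheme $X_0=\Spec A$ is demi-normal of pure dimension $n$, and it carries an slc $N$-form $\Omega_0$.
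\item Let $f_1,\dots,f_n\in\sF^D$ have classes $\bar f_l\in A_D$ forming a system of parameters. Then $(df)^N/\Omega^+$ lies in $\sF^{nND}$, and its class in $A_{nND}$ is $(d\bar f)^N/\Omega_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: algebraization.}
We realize $X$ as a complete intersection in the completion of an algebraic slc germ, so that (B) and (C) become available.

There is an open set $U\subset\Spec P$, with complement of codimension $\ge2$, over which $X$ is flat and lci and $1/\Omega^+$ is a regular section of $\omega_X^{-N}$. Also, $Y$ is locally defined by $m$ equations in some $\mathbb P^m_P$. By (D), there is a local smooth $\bK[x]$-algebra $Q$, with a local map $Q\to P$, to which the following finitely presented data descend:
\begin{itemize}
\item the algebra $R$, the complex $C_\bullet$ presenting it, and the elements $J^+$ and $\delta$;
\item the open set $U$ with the properties above;
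\item the morphism $Y\to X$, the local equations of $Y$, the components of $\Sigma$, and the factorizations of $\delta$, $h$ and $(x)$ on $Y$;
\item the fact that, where $\delta\ne0$, the scheme $Y=X$ is \'etale over $P$ and $J^+$ is invertible.
\end{itemize}
Write $\sY\to\sX\to\Spec Q$ for the descended schemes. We have $\widehat Q=\bK[[x,w]]$, where $w=(w_1,\dots,w_e)$ generates the kernel of $\widehat Q\to P$. Choose $w'_j\in Q$ congruent to $w_j$ modulo $\fm_Q^2$, and put
$$\Theta=(dx\wedge dw')^N/J^+,\qquad\Theta'=\Theta/(w_1'\cdots w_e')^N .$$

We claim that $\sX$ is demi-normal and that $\Theta$ and $\Theta'$ are slc. The descended complex is acyclic modulo the regular sequence $w$. So it is acyclic, and $w$ is a regular sequence on $\widehat\sO_\sX$ with quotient $R$. The codimension of a closed subset of $\Spec Q$ is at least that of its preimage in $\Spec P$. Hence \eqref{eq:pd} holds for $\sO_\sX$ over $Q$, and the complement of the descended $U$ has codimension $\ge2$. Thus $\sX$ is reduced, equidimensional and $S_2$, and both forms satisfy the regularity hypothesis of Lemma~\ref{lem:slc}.

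At a closed point of $\sY$, dividing by the $m$ equations and by $w$ gives a regular local ring of $Y$, of dimension $n$. So $\sY$ is regular there, and $\Sigma+\sum\Div w_j$ is snc in the completion. This depends only on $w$ modulo $\fm_Q^2$, so it also holds for $w'$. The morphism $\sY\to\sX$ is birational. On $\sY$ the divisor of $\Theta$ is supported on $\Sigma$, and by adjunction it has the same coefficients as that of $\Omega^+$ on $Y$. So both forms are lc, and Lemma~\ref{lem:slc} proves the claim.

\smallskip
\emph{Step 2: the filtration on $\sX$.}
Add $\varepsilon\Div h$ to the boundary of $\Theta$, with $\varepsilon>0$ small and rational. The coefficients on $\sX$ stay $\le1$, but the pair is no longer slc. Let $\pi\colon\sX'\to\sX$ be its slc model, given by (C).

The exceptional divisors $E$ of $\pi$ appear on $\sY$. As $\varepsilon$ is small, they satisfy $a(E,\Theta)=0$ and $\ord_E(x)>0$. Their log discrepancies for the new boundary are $-\varepsilon M\ord_E(x)$. So $-\sum\ord_E(x)E$ is $\bQ$-Cartier and $\pi$-ample.

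Let $\ell$ be a common multiple of the numbers $\ord_E(x)$. Set
$$v_E=\frac{\ell}{\ord_E(x)}\ord_E,\qquad \sF^j\sO_\sX=\{g\mid v_E(g)\ge j\text{ for all }E\}.$$
By ampleness, $\sT=\Spec\bigoplus_{j\in\mathbb Z}\sF^j\sO_\sX\,t^{-j}$ is of finite type over $\sX$. The divisor $V(t)=\Spec\gr\sO_\sX$ is reduced, since the $v_E$ are integer-valued valuations. Its complement is $\sX\times\mathbb G_m$. Hence $\sT$ is demi-normal.

Each component of $V(t)$ is given by a valuation $\sum g_jt^j\mapsto\min_j(v_E(g_j)+j)$, which is an lc place of $\Theta\wedge(dt/t)^N$. So the boundary of $\Theta'\wedge(dt/t)^N$ on $\sT$ is the sum of $\Div(tw_1'\cdots w_e')$ and an effective divisor. This form is lc, because $\sT$ maps birationally to $\sX\times\mathbb A^1$. It is therefore slc.

Applying (B) repeatedly, we find that $(t,w')$ is a regular sequence, that $X_0=V(t,w')$ is demi-normal of pure dimension $n$, and that the iterated residue $\Omega_0$ is slc. The ring of $X_0$ is $A=\gr\sO_\sX/(w')$.

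\smallskip
\emph{Step 3: restriction to $X$.}
The ring $\gr^0\sO_\sX$ is finite over $Q/(x)$. So $A_0$ is Artinian, local and reduced, that is, $A_0=\bK$. Both $w$ and $w'$ generate the maximal ideal of $\widehat Q/(x)$. Hence $w$ is a regular sequence on $\gr\widehat\sO_\sX$, with quotient $A$. The filtration induced on $R=\widehat\sO_\sX/(w)$ therefore has $\gr R=A$, and its extended Rees algebra defines $V(w)\subset\sT\times_Q\widehat Q$. This filtration is finitely generated with $\sF^1=\fm$, so it defines the $\fm$-adic topology. This proves (1).

At a generic point of $X_0$, the sequences $(t,w)$ and $(t,w')$ are regular systems of parameters that agree to first order. So we may compute $\Omega_0$ with $w$ in place of $w'$. Taking the residues along $w$ first gives
$$\Omega_0=\Res_{t=0}\ \Omega^+\wedge(dt/t)^N .$$
Put $J_f=(df)^N/\Omega^+\in R$ and $\tilde f=t^{-D}f$. Then
\begin{equation}\label{eq:rees}
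\Omega^+\wedge(dt/t)^N=\frac{(d\tilde f\wedge dt/t)^N}{t^{-nND}J_f}.
\end{equation}
The map $\bar f\colon X_0\to\mathbb A^n$ is generically \'etale. So $t^{-nND}J_f$ is a unit at the generic points of $X_0$, with value $(d\bar f)^N/\Omega_0$. As $A$ is reduced, this proves (2).
\end{proof}

\subsection{The degeneration in characteristic $p_i$}

\begin{proposition}\label{prop:transfer}
For almost all $i$, the ring $\sO_i$ has a finitely generated filtration with $\sF^1=\fm_i$ and the following property. Let $T_i$ be the localization of $\Spec\bigoplus_{j\in\mathbb Z}\sF^j\sO_i\,t^{-j}$ at the vertex of the cone $V(t)$. Then $T_i$, $t$ and $\Omega_i^+\wedge(dt/t)^N$ satisfy the hypotheses of Theorem~\ref{thm:family}.
\end{proposition}
\begin{proof}
Choose $y_1,\dots,y_b\in\fm$ whose initial forms generate $A$, and give each the weight of its initial form. Then $\sF^jR$ is generated by the monomials in $y$ of weight $\ge j$. Write $y=\lim y_i$ with $y_i$ in $\sO_i$, and filter $\sO_i$ by the monomials in $y_i$ in the same way. All statements below hold for almost all $i$.

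The $y_i$ generate $\fm_i$. A homogeneous relation $G$ of $A$ says that $G(y)\in\sF^{\deg G+1}$. This is a condition modulo a fixed power of $(x)$, so it holds in $\sO_i$. As $A$ is finitely presented, we get a surjection $A_i\to\gr\sO_i$ from the reduction $A_i$ of $A$.

Choose a homogeneous system of parameters $\bar f$ of $A$, all of the same degree $D$. Write it as polynomials in the generators, and let $f$ and $f_i$ be the corresponding polynomials in $y$ and $y_i$. By Lemma~\ref{lem:flat}(2),
$$e(\bar f_i;\gr\sO_i)=e(f_i;\sO_i)=e(f;R)=e(\bar f;A)=e(\bar f_i;A_i).$$
So $A_i$ and $\gr\sO_i$ have the same rank over $\kappa_i[\bar f_i]$. Since $A_i$ is reduced of pure dimension $n$, it is torsion-free over this ring. Therefore $\gr\sO_i=A_i$. In particular $V(t)$ is reduced, and $T_i$ is normal.

By Lemma~\ref{lem:form}(2) and Proposition~\ref{prop:cone}(2), the function $(df_i)^N/\Omega_i^+$ lies in $\sF^{nND}\sO_i$, and its class is the reduction of $(d\bar f)^N/\Omega_0$. The map $\bar f_i$ is generically \'etale. So \eqref{eq:rees}, applied on $T_i$, shows that every component of $V(t)$ has coefficient one and that the residue is the reduction of $\Omega_0$. Away from $V(t)$ the form is effective, because $\Omega_i^+$ is.

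It remains to check that the reduction of $(X_0,\Omega_0)$ is good. Over $\bK$ there is an lc resolution, and the finitely many unions of centers are weakly normal by (A). For each center, choose elements of $A$ restricting to a transcendence basis of its function field over $\bK$. By generic smoothness, the resolution and its strata have smooth generic fibers over the corresponding affine space, and the center is generically \'etale over that space. All of this spreads out. Adjoining a separating transcendence basis of $\kappa_i/k_i$ gives the fields required in Definition~\ref{def:good}(b).
\end{proof}

\begin{proposition}\label{prop:conclusion}
For almost all $i$ the following hold on $\Spec\sO_i$.
\begin{enumerate}
\item The form $\Omega_i$ is lc.
\item Every union of its lc centers is weakly normal.
\item If two lc centers meet only in the closed point $\xi$, then $\xi$ is an lc center.
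\end{enumerate}
\end{proposition}
\begin{proof}
The vertex lies in the closure of $\{\xi\}\times\mathbb G_m$. So Theorem~\ref{thm:family}, applied to $T_i$, shows that $\Omega_i^+$ is lc. This gives (1). It also shows that every lc center of $\Omega_i$ is an lc center of $\Omega_i^+$, and that it does not lie in $V(h_i)$ if $c>0$.

Let $Z$ be a union of lc centers. The closure of $Z\times\mathbb G_m$ defines a union $\widetilde Z$ of lc centers of $T_i$, none of them in $V(t)$. By Theorem~\ref{thm:family}, $\widetilde Z$ is weakly normal. Localizing at the generic point of $\{\xi\}\times\mathbb G_m$ and descending to $Z$ gives (2).

Suppose that $Z_1\cap Z_2=\{\xi\}$. Then $th_i$ vanishes on $\widetilde Z_1\cap\widetilde Z_2$. If $c>0$, this contradicts Proposition~\ref{prop:key}(2) with $\sigma=th_i$ and $g=1$. So $c=0$, which means that $\Omega$ has an lc place over the closed point. By Lemma~\ref{lem:form}(3) and part (1), so does $\Omega_i$.
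\end{proof}

\section{Normality in large characteristic}

\subsection{Unions and minimal lc centers}
Fix positive integers $n,N,\mu$ and a DCC set $I\subset[0,1]$. Call an lc pair $(X,\Delta)$ \emph{admissible} if its local rings have dimension $\le n$ and $\hmult\le\mu$, and if
$$\Delta=\Delta'+\sum_j\lambda_jD_j,$$
where $\Delta'\ge0$, the divisor $N(K_X+\Delta')$ is Cartier, the $D_j$ are effective Cartier, and $\lambda_j\in I$. Admissibility is preserved by localization and by \'etale base change. Theorem~\ref{intro:main} is the case $\Delta=\Delta'$ of the following.

\begin{theorem}\label{thm:main}
There is $p_0=p_0(n,N,\mu,I)$ such that every admissible pair of characteristic $p>p_0$ satisfies \textup{(W)}, \textup{(I)} and \textup{(N)}.
\end{theorem}
\begin{proof}
We first show that for large $p$, statements (2) and (3) of Proposition~\ref{prop:conclusion} hold for every local admissible pair. Suppose that $(\Spec\sO_i,\Delta_i)$ are counterexamples with $p_i\to\infty$. We may assume that they have the same dimension, which is at least $2$, and we rename it $n$. After a local \'etale extension with the same residue field, $\sO_i$ contains a coefficient field. So we are in Notation~\ref{not:seq}.

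Discard the $D_{i,j}$ that are zero or have coefficient zero. The remaining coefficients are at least some fixed $\iota>0$. Apply \eqref{eq:hur} to the order of vanishing at the origin. An extension of this valuation takes a value $\ge1/\mu$ on each $D_{i,j}$, so there are at most $n\mu/\iota$ such divisors. We may assume that their number $s$ is constant. Let $\lambda_j$ be the limit of $\lambda_{i,j}$ along the ultrafilter. By the DCC, $\lambda_{i,j}\le\lambda_j$ for almost all $i$.

For $\tau\in\mathbb R^s_{\ge0}$ put $\Delta_i^\tau=\Delta_i'+\sum\tau_jD_{i,j}$. If $\tau$ is rational, these boundaries are given by effective forms of index independent of $i$. If moreover $0<\tau_j<\lambda_j$ for all $j$, they are lc for almost all $i$. By Lemma~\ref{lem:form} their limit is then slc, and the limits of the equations of the $D_{i,j}$ have nonzero norm. So the limit boundary on $X^\nu$ is defined for all $\tau$.

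A log resolution shows that the set $\Pi$ of those $\tau$ for which the limit is lc is a rational polytope. It is closed, so it contains $\lambda$. Apply Proposition~\ref{prop:conclusion}(1) to the vertices of $\Pi$. For almost all $i$, we find that $\Delta_i^\tau$ is lc for every $\tau\in\Pi$.

In particular $\Delta_i^\lambda$ is lc. So if $\lambda_{i,j}<\lambda_j$, no lc center of $\Delta_i$ lies in $D_{i,j}$, and removing $D_{i,j}$ does not change the lc places. We may thus assume that $\Delta_i=\Delta_i^{\lambda'}$ for a fixed $\lambda'\in\Pi$. Let $\tau$ be a rational point in the relative interior of the smallest face of $\Pi$ containing $\lambda'$. Then $\Delta_i$ and $\Delta_i^\tau$ have the same lc places, namely those common to all vertices of that face. Proposition~\ref{prop:conclusion}, applied to $\Delta_i^\tau$, now gives a contradiction.

Let $(X,\Delta)$ be admissible with $p$ large. We have just proved (W). Statement (3), applied at the generic points of the intersection of two lc centers, shows that this intersection is a union of lc centers. Together with Lemma~\ref{lem:red}, this gives (I).

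Let $Z$ be a minimal lc center, and suppose that it is not geometrically unibranch. Then on some \'etale neighbourhood two distinct components of the preimage of $Z$ meet. By (I), their intersection contains an lc center of smaller dimension. Its image gives an lc center strictly contained in $Z$, a contradiction. So $Z$ is geometrically unibranch and weakly normal, hence normal.
\end{proof}

\subsection{Smooth varieties and local complete intersections}

\begin{theorem}\label{thm:lci}
The multiplicities of $n$-dimensional lc local complete intersections of sufficiently large characteristic are bounded in terms of $n$. Consequently Theorem~\ref{intro:lci} holds.
\end{theorem}
\begin{proof}
By semicontinuity it is enough to consider a closed point $\xi$. Embed a neighbourhood of $\xi$ in a smooth variety $W$ of minimal dimension $n+b$, with ideal $\mathfrak a\subset\fm_\xi^2$. Inversion of adjunction for local complete intersections holds in every characteristic \cite[Theorem 3.23]{IR17}. It says that $X$ and $(W,\mathfrak a^b)$ have the same minimal log discrepancy at $\xi$. So $b\cdot u(\mathfrak a)\le A(u)$ for every divisorial valuation $u$ of $W$ centered at $\xi$. Blowing up $\xi$ gives $b\le n$.

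Suppose that the multiplicities tend to infinity along a sequence with $p_i\to\infty$ and $b$ constant. Let $\mathfrak a_\infty\subset\bK[[z_1,\dots,z_{n+b}]]$ be generated by the limits of the $b$ equations. By \eqref{eq:val} the inequalities above pass to the limit, so $\mathfrak a_\infty$ has log canonical threshold $\ge b$. It therefore has height $b$, and together with $n$ linear forms it generates an ideal of finite colength. The corresponding ideals have the same colength for almost all $i$. This bounds the multiplicities, a contradiction.

Local complete intersections are Gorenstein, so Theorem~\ref{intro:lci} follows from Theorem~\ref{thm:main} with $N=1$ and $\Delta'=0$.
\end{proof}

\subsection{Demi-normality of $\bQ$-Cartier boundaries}

\begin{theorem}\label{thm:demi}
Let $(X,\Delta)$ be admissible of characteristic $p>p_0$, and let $S\le\Delta$ be a reduced $\bQ$-Cartier divisor. Then $S$ is demi-normal.
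\end{theorem}
\begin{proof}
By \cite[2.31]{Kol13}, $S$ is at worst nodal in codimension one. Let $\eta\in S$ have codimension $\ge2$ in $S$. The strict henselization of $X$ at $\eta$ is excellent and normal of dimension $\ge3$, and $S$ is set-theoretically defined in it by one equation. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, the punctured strict henselization of $S$ at $\eta$ is connected. Since $S$ is weakly normal by Theorem~\ref{thm:main}, Lemma~\ref{lem:depth} shows that it has depth $\ge2$ at $\eta$. So $S$ is $S_2$.
\end{proof}

\begin{thebibliography}{vdDS84}
\bibitem[Amb03]{Amb03} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240 (2003).
\bibitem[ABP]{ABP} E.~Arvidsson, F.~Bernasconi, Zs.~Patakfalvi, \emph{On the properness of the moduli space of stable surfaces over $\mathbb Z[1/30]$}, Moduli 1 (2024).
\bibitem[AP]{AP} E.~Arvidsson, Q.~Posva, \emph{Normality of minimal log canonical centers of threefolds in mixed and positive characteristic}, arXiv:2302.07329.
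\bibitem[Ber19]{Ber19} F.~Bernasconi, \emph{Non-normal purely log terminal centres in characteristic $p\ge3$}, Eur. J. Math. 5 (2019).
\bibitem[CT19]{CT19} P.~Cascini, H.~Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. 141 (2019).
\bibitem[dFM09]{dFM09} T.~de Fernex, M.~Musta\c t\u a, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[Fuj14]{Fuj14} O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1 (2014).
\bibitem[HW02]{HW02} N.~Hara, K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).
\bibitem[HX15]{HX15} C.~Hacon, C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. 28 (2015).
\bibitem[IR17]{IR17} S.~Ishii, A.~Reguera, \emph{Singularities in arbitrary characteristic via jet schemes}, in: Hodge theory and $L^2$-analysis (2017); arXiv:1510.05210.
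\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).
\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.
\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Kol23a]{Kol23a} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.
\bibitem[Kol23b]{Kol23b} J.~Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).
\bibitem[LX20]{LX20} C.~Li, C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Man80]{Man80} M.~Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. 77 (1980).
\bibitem[Mur22]{Mur22} T.~Murayama, \emph{A uniform treatment of Grothendieck's localization problem}, Compos. Math. 158 (2022).
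\bibitem[OX12]{OX12} Y.~Odaka, C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. 19 (2012).
\bibitem[Pop86]{Pop86} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).
\bibitem[Scho10]{Scho10} H.~Schoutens, \emph{The use of ultraproducts in commutative algebra}, Lecture Notes in Math. 1999, Springer, 2010.
\bibitem[Schw09]{Schw09} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory 3 (2009).
\bibitem[Schw10]{Schw10} K.~Schwede, \emph{Centers of $F$-purity}, Math. Z. 265 (2010).
\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. 134 (1998).
\bibitem[Vas98]{Vas98} W.~Vasconcelos, \emph{The homological degree of a module}, Trans. Amer. Math. Soc. 350 (1998).
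\bibitem[vdDS84]{vdDS84} L.~van den Dries, K.~Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984).
\end{thebibliography}

\end{document}
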